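\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumerate}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\cd}{\mathbb{C}^2}
\newcommand{\pd}{\mathbb{P}^2}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\title{Escape rates of some polynomial mappings in $\cd$ by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Dinh, Dujardin and Sibony on polynomial
maps of $\cd$ whose line at infinity is attracting and is collapsed to a point: the
escape rates other than the degree fill an interval, and one explicit rate has full
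measure for the Green current. The original proof rests on a convergence theorem for
currents under sequences of horizontal-like maps. We use instead Rouch\'e's theorem on
a complex line.
\end{abstract}

\maketitle

\section{Introduction}

All escaping orbits of a polynomial in one variable grow at the same speed. In $\cd$,
an orbit can be slowed down by passing close to an indeterminacy point at infinity.
Dinh, Dujardin and Sibony \cite{dds} discovered that several such points can produce a
continuum of speeds, and they determined the speed that is typical for the Green
current. This note gives a short and self-contained proof of their result.\\

The setting is the following. Let $f:\cd\to\cd$ be a polynomial map of degree
$d\geq2$. Its extension to $\pd$ has indeterminacy set $I(f)=\set{I_1,\ldots,I_m}$,
contained in the line at infinity $L_\infty$. The hypotheses are those of
\cite[\S3.1]{dds}.
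\begin{itemize}
\item[(H1)] There is $c>1$ such that $\norm{f(p)}\geq c\norm{p}$ when $\norm{p}$ is
large.
\item[(H2)] $f(L_\infty\setminus I(f))$ is a single point $X\notin I(f)$.
\item[(H3)] There are numbers $\ell_i\geq 1$ and $C_1,C_2>0$, neighborhoods $V(I_i)$ of
the $I_i$, and a closed neighborhood $V(X)$ of $X$ disjoint from $I(f)$, such that
$$C_1\norm{p}^{\ell_i}\leq\norm{f(p)}\leq C_2\norm{p}^{\ell_i}
\quad\text{if } p\in V(I_i)\cap\cd\text{ and } f(p)\notin V(X).$$
\end{itemize}
Let $d_i$ be the multiplicity with which the preimage of a generic line meets
$L_\infty$ at $I_i$.

Choose $C\geq 0$ with $\log^+\norm{f(p)}\leq d\log^+\norm{p}+C$ on $\cd$. The functions
$d^{-n}(\log^+\norm{f^n}+C)$ then decrease to a plurisubharmonic function $G\geq0$, and
$G\circ f=d\cdot G$. On $\cd$, the {\sl Green current} \cite{sib} is $T=dd^cG$, where
$dd^c$ is normalized by $dd^c\log\abs{z}=\delta_0$ in $\cc$. Its trace measure is
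denoted by $\norm{T}$. The {\sl basin of infinity} is the set of $p\in\cd$ such that
$\norm{f^n(p)}\to\infty$. As in \cite[\S3.1]{dds}, the (upper) {\sl escape rate}
$\ell(p)$ of such a point is given by
\begin{equation}\label{eq_rate}
\log\ell(p)=\limsup_{n\to\infty}\frac1n\log\log\norm{f^n(p)}.
\end{equation}

For the generic maps studied in \cite{ds1}, the function $\ell$ takes finitely many
values. The main theorem of \cite{dds} shows that this fails as soon as two of the
$\ell_i$ differ.

\begin{theo}[Dinh, Dujardin, Sibony]\label{thm_main}
Let $f$ satisfy {\rm (H1)}, {\rm (H2)} and {\rm (H3)}.
\begin{enumerate}[i.]
\item The range of $\ell$ on the basin of infinity is
$[\min\ell_i,\max\ell_i]\cup\set{d}$.
\item At $\norm{T}$-almost every point $p$ of this basin, the upper limit in
\eqref{eq_rate} is a limit, and
$$\ell(p)=\prod_{i=1}^m\ell_i^{d_i/d}.$$
\end{enumerate}
\end{theo}

The proof in \cite{dds} treats $f$ near each $I_i$ as a meromorphic horizontal-like
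map, extending the notion of \cite{duj}, and lets such maps act on vertical currents.
Its core is a convergence theorem for pull-backs along a sequence of maps. This uses the
approximation of currents by varieties, a Schwarz lemma argument on the moments of their
slices, and the Hartogs--Rosenthal theorem. The outcome is a decomposition of $T$ into
currents indexed by infinite itineraries among the $I_i$, from which item ii follows.
Vigny \cite{vig} relies on the same convergence theorem to treat maps that are
nonconstant on $L_\infty$. See also \cite{ds2} for the convergence problem for
invertible maps in any dimension, and \cite{dfr} for a related decomposition near a
superattracting point.

Our starting point is that item ii depends only on the masses of {\sl finite}
itineraries. On a complex line these masses are normalized numbers of zeros of
polynomials in one variable, and a short induction with Rouch\'e's theorem computes
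them. Fubini's theorem then leads from lines to $\norm{T}$. No current has to be
attached to an infinite itinerary, so we neither use nor reprove the convergence and
decomposition theorems of \cite{dds}.

We keep from \cite{dds} the coding by itineraries, the weights $d_i/d$, and the
expression of the escape rate as an average along the itinerary. Our count of zeros is a
one-variable counterpart of the multiplicativity of degrees for crossed mappings
\cite{ho} and horizontal-like maps \cite{duj,dds}. Obtaining the Laplacian of a Green
function from zeros of iterates goes back to Brolin \cite{bro}, and slicing Green
currents by curves is a standard device, see e.g.\ \cite{bs}.\\

The zeros are counted in \S\ref{sec_count}. Item i of the theorem is proved in
\S\ref{subs_range} and item ii in \S\ref{subs_green}.

\section{Counting zeros along an itinerary}\label{sec_count}

In this section we surround the indeterminacy points by cones, and count the points of a
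line that visit these cones in a given order and end with a given slope.\\

Choose linear coordinates $(z,w)$ in which $X=[1:0:0]$, keeping the norm for which (H1)
holds. By (H2) we have $f=(P,Q)$ with $\deg Q<\deg P=d$, and the leading form $H$ of $P$
does not vanish at $(1,0)$. Thus
$$H(z,w)=\lambda\prod_{i=1}^m(z-a_iw)^{d_i},\qquad \lambda\neq0,\qquad I_i=[a_i:1:0].$$
The exponents are indeed the $d_i$, because the preimage of a generic line has an
equation $P+\beta Q+\gamma=0$, with leading form $H$. In particular $\sum d_i=d$. After
rescaling $w$, we may assume that all $\abs{a_i}<1$. We write $f^n=(z_n,w_n)$, and set
$$\Gamma=\set{\abs{z}\leq\abs{w}},\qquad
\Gamma_i=\set{\abs{z-a_iw}\leq r\abs{w}},\qquad U=\set{\norm{p}>R}.$$
Fix $r>0$ so small that the cones $\Gamma_i$ lie in $\Gamma$, meet each other only at the
origin, and satisfy
\begin{equation}\label{eq_small}
\Gamma_i\cap U\subset V(I_i)\setminus V(X)
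\end{equation}
for all large $R$. Outside the interiors of the $\Gamma_i$, homogeneity gives
$\abs{H(p)}\asymp\norm{p}^d$, whereas $P-H$ and $Q$ have degree less than $d$. So we can
fix $R>1$ such that \eqref{eq_small} holds, the inequality in (H1) holds on $U$, and
\begin{equation}\label{eq_dom}
\abs{P-H}+\abs{Q}<\abs{H}\quad\text{on } U\setminus\textstyle\bigcup_i\Int\Gamma_i.
\end{equation}
Then $f(U)\subset U$, and all points of $U$ escape. The inequality in \eqref{eq_dom}
implies $\abs{Q}<\abs{P}$. Hence
\begin{equation}\label{eq_trap}
\text{if } p\in U\text{ and } f(p)\in\Gamma,\text{ then } p\in\Int\Gamma_i
\text{ for some } i.
\end{equation}

Fix $\rho$ so that the lines $\set{z\pm2w=b}$ with $\abs{b}>\rho$ lie in $U$, and call
these lines {\sl admissible}. Let $L$ be one of them, parametrized by $w$. The set
$L\cap\Gamma$ is compact, since $\abs{z}\leq\abs{w}\leq\abs{b}$ there. For a word
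$\alpha=\alpha(0)\ldots\alpha(n-1)$ of length $\abs{\alpha}=n$ in the letters
$1,\ldots,m$, put
$$W_\alpha=\set{p\in L:\ f^k(p)\in\Gamma_{\alpha(k)}\text{ for }0\leq k<n},\qquad
d_\alpha=d_{\alpha(0)}\cdots d_{\alpha(n-1)}.$$
For the empty word, $W_\alpha=L$ and $d_\alpha=1$. For each $n\geq1$, the sets
$W_\alpha$ with $\abs{\alpha}=n$ are compact and pairwise disjoint.

We use Rouch\'e's theorem in the following form: if $W\subset\cc$ is compact and $g,h$
are polynomials with $\abs{g-h}<\abs{h}$ on $\partial W$, then $g$ and $h$ have equally
many zeros in $W$. No regularity of $W$ is needed, as the zeros of $h+s(g-h)$,
$0\leq s\leq1$, cannot cross $\partial W$. Zeros are always counted with multiplicity.

\begin{prop}\label{prop_count}
Let $L$ be admissible, $n\geq 0$ and $\abs{t}\leq1$. For each word $\alpha$ of length
$n$, the polynomial $z_n-tw_n$ has exactly $d_\alpha$ zeros in $W_\alpha$. It has no
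other zeros on $L$.
\end{prop}

\begin{proof}
At a zero $p$ we have $f^n(p)\in\Gamma$. Applying \eqref{eq_trap} backwards along the
orbit gives the last assertion.

We prove the first one by induction on $n$, for all $t$ at once. For $n=0$, the function
$z-tw=b-(t\pm2)w$ has one zero on $L$. Now let $\alpha$ have length $n$, let $i$ be a
letter, and let $p$ be a boundary point of $W_{\alpha i}$ in $L$. By \eqref{eq_trap},
$f^k(p)\in\Int\Gamma_{\alpha(k)}$ for $k<n$. Since $p$ is not interior to
$W_{\alpha i}$, this forces $f^n(p)\in\partial\Gamma_i$, so \eqref{eq_dom} holds at
$f^n(p)$. Therefore
$$\abs{(z_{n+1}-tw_{n+1})-H\circ f^n}=\abs{(P-H-tQ)\circ f^n}<\abs{H\circ f^n}
\quad\text{on }\partial W_{\alpha i}.$$
By Rouch\'e's theorem, $z_{n+1}-tw_{n+1}$ has as many zeros in $W_{\alpha i}$ as
$$H\circ f^n=\lambda\prod_{j=1}^m(z_n-a_jw_n)^{d_j}.$$
By the induction hypothesis, $z_n-a_jw_n$ has $d_\alpha$ zeros in $W_\alpha$. They are
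sent into $\Gamma_j$ by $f^n$, so they lie in $W_{\alpha j}$. Only the factor $j=i$
contributes, and we find $d_\alpha d_i=d_{\alpha i}$ zeros.
\end{proof}

\section{The escape rates}\label{sec_rates}

We now deduce theorem \ref{thm_main}. The existence and the value of the limit in
\eqref{eq_rate}, as well as $\ell(p)$, are unchanged when $p$ is replaced by $f(p)$.

\subsection{The range of the escape rate}\label{subs_range}

Let $\KK$ be the set of points of $U$ whose whole forward orbit lies in $\Gamma$. By
\eqref{eq_trap}, each $p\in\KK$ has a unique {\sl itinerary}
$\alpha\in\set{1,\ldots,m}^{\mathbb N}$, defined by $f^n(p)\in\Gamma_{\alpha(n)}$ for all
$n\geq0$. The first item below corresponds to \cite[Lemma 3.4]{dds}.

\begin{lem}\label{lem_growth}
Let $p\in U$ and $s_n=\log\norm{f^n(p)}$.
\begin{enumerate}[i.]
\item If $p\in\KK$ has itinerary $\alpha$, then
$\frac1n\log s_n=\frac1n\sum_{k<n}\log\ell_{\alpha(k)}+o(1)$.
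\item If $p\notin\KK$, then $f^n(p)\to X$ and $\frac1n\log s_n\to\log d$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p\in\KK$, then (H3) and \eqref{eq_small} give $s_{n+1}=\ell_{\alpha(n)}s_n+O(1)$.
Since $s_n\to\infty$, we get $\log s_{n+1}-\log s_n=\log\ell_{\alpha(n)}+o(1)$, and item
i follows by averaging.

If $p\notin\KK$, some iterate of $p$ is outside $\Gamma$, and by \eqref{eq_trap} so are
all later ones. For large $q\notin\Gamma$ we have $\abs{P(q)}\asymp\norm{q}^d$ and
$Q(q)=O(\norm{q}^{d-1})$. Thus $f^n(p)\to X$ and $s_{n+1}=d\,s_n+O(1)$, and we conclude
as before.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_main}, item i]
Every escaping orbit enters $U$, so by the lemma its rate lies in
$[\min\ell_i,\max\ell_i]\cup\set{d}$. The points of $U\setminus\Gamma$ have rate $d$.

Every sequence $\alpha$ is an itinerary. Indeed, on an admissible line the compact sets
$W_{\alpha(0)\ldots\alpha(n)}$ decrease, and they are nonempty by proposition
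\ref{prop_count}. Given letters $i,j$ and $\theta\in[0,1]$, take a sequence in which $i$
and $j$ are used with frequencies $\theta$ and $1-\theta$. A point with this itinerary
has rate $\ell_i^\theta\ell_j^{1-\theta}$, and these numbers fill
$[\min\ell_i,\max\ell_i]$.
\end{proof}

\begin{rmk}
On $\KK$ we have $\abs{P}\leq\abs{Q}$, so the constant itineraries show that
$\ell_i\leq\deg Q\leq d-1$. Hence the rate $d$ occurs exactly on the basin of $X$, as is
also stated in \cite[Theorem 3.1]{dds}.
\end{rmk}

\subsection{Slices of the Green current}\label{subs_green}

For any complex line $L\subset\cd$, let $\mu_L=dd^c(G|_L)$. This is a positive measure on
$L$. It has no atoms, because $G$ is locally bounded.

\begin{prop}\label{prop_slice}
If $L$ is admissible, then $\mu_L$ is a probability measure carried by $\KK\cap L$, and
$\mu_L(W_\alpha)=d_\alpha/d^{\abs{\alpha}}$ for every word $\alpha$. That is, under
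$\mu_L$ the letters of the itinerary are independent, and each equals $i$ with
probability $d_i/d$.
\end{prop}

\begin{proof}
Let $\sigma$ be the normalized arc length on the unit circle. By Jensen's formula,
$$G_n:=d^{-n}\log\max(\abs{z_n},\abs{w_n})=d^{-n}\int\log\abs{z_n-tw_n}\,d\sigma(t).$$
So $\mu_n:=dd^c(G_n|_L)$ is $d^{-n}$ times the average over $t$ of the counting measures
of the zeros of $z_n-tw_n$ on $L$. Fix $k\geq1$ and let $n\geq k$. By proposition
\ref{prop_count}, $\mu_n$ is carried by the sets $W_\alpha$ with $\abs{\alpha}=k$, and
$$\mu_n(W_\alpha)=d^{-n}\sum_{\abs{\beta}=n-k}d_\alpha d_\beta=\frac{d_\alpha}{d^k}.$$
On $U$ we have $G_n=d^{-n}\log^+\norm{f^n}+O(d^{-n})$. Thus $G_n\to G$ in
$L^1_{\rm loc}$ of the line by dominated convergence, and $\mu_n\to\mu_L$ weakly. The
$W_\alpha$ with $\abs{\alpha}=k$ are finitely many disjoint compact sets, so they also
carry $\mu_L$, with the same masses. Finally,
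$\bigcap_k\bigcup_{\abs{\alpha}=k}W_\alpha=\KK\cap L$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_main}, item ii]
Let $E$ be the Borel set of escaping points at which the conclusion fails. It satisfies
$f^{-1}(E)=E$. By proposition \ref{prop_slice} and the strong law of large numbers,
$$\frac1n\sum_{k<n}\log\ell_{\alpha(k)}\longrightarrow\sum_{i=1}^m\frac{d_i}{d}\log\ell_i$$
for the itinerary $\alpha$ of $\mu_L$-almost every point of an admissible line $L$. By
lemma \ref{lem_growth}, $\mu_L(E)=0$ for every such line.

Take $x=z+2w$ and $y=z-2w$ as coordinates. The null sets of $\norm{T}$ do not depend on
the Hermitian metric used to define the trace, so we may take
$\norm{T}=\frac1{2\pi}(\Delta_xG+\Delta_yG)$. Pairing with a test function and applying
Fubini's theorem gives the equality of measures
\begin{equation}\label{eq_fubini}
\norm{T}=\int_{\cc}\left(\mu_{\set{y=b}}+\mu_{\set{x=b}}\right)dA(b),
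\end{equation}
where $A$ is the area measure. This has two consequences. First,
$\norm{T}(E\cap N)=0$ for $N=\set{\abs{x}>\rho,\ \abs{y}>\rho}$, since the lines in
\eqref{eq_fubini} that meet $N$ are admissible. Second, $\norm{T}$ gives no mass to an
algebraic curve, since all but finitely many of these lines meet it in a finite set.

By lemma \ref{lem_growth}, an escaping orbit either eventually stays in $\Gamma$ or
converges to $X$. In both cases $\abs{z_n\pm2w_n}\to\infty$, so the orbit enters $N$.
Hence
$$E=\bigcup_{n\geq0}f^{-n}(E\cap N).$$
The map $f^n$ is proper by (H1), so its critical set is empty or an algebraic curve, and
is $\norm{T}$-null. The complement of the critical set is covered by countably many open
sets on which $f^n$ is a biholomorphism onto its image. There $f^n$ pulls back
$\norm{T}$-null sets to $\norm{T}$-null sets, because $G\circ f^n=d^nG$ gives
$(f^n)^*T=d^nT$. Thus each $f^{-n}(E\cap N)$ is null, and $\norm{T}(E)=0$.
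\end{proof}

\begin{thebibliography}{DDS}

\bibitem[BS]{bs} E. Bedford, J. Smillie, {\it Polynomial diffeomorphisms of $\cd$:
currents, equilibrium measure and hyperbolicity}, Invent. Math. 103 (1991), 69--99.

\bibitem[Br]{bro} H. Brolin, {\it Invariant sets under iteration of rational functions},
Ark. Mat. 6 (1965), 103--144.

\bibitem[DDS]{dds} T.-C. Dinh, R. Dujardin, N. Sibony, {\it On the dynamics near infinity
of some polynomial mappings in $\cd$}, Math. Ann. 333 (2005), 703--739. Numbering refers
to arXiv:math/0407451.

\bibitem[DS1]{ds1} T.-C. Dinh, N. Sibony, {\it Dynamique des applications polynomiales
semi-r\'eguli\`eres}, Ark. Mat. 42 (2004), 61--85.

\bibitem[DS2]{ds2} T.-C. Dinh, N. Sibony, {\it Geometry of currents, intersection theory
and dynamics of horizontal-like maps}, Ann. Inst. Fourier 56 (2006), 423--457.

\bibitem[Du]{duj} R. Dujardin, {\it H\'enon-like mappings in $\cd$}, Amer. J. Math. 126
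(2004), 439--472.

\bibitem[DFR]{dfr} R. Dujardin, C. Favre, M. Ruggiero, {\it Polynomial skew products with
small relative degree}, arXiv:2507.09197 (2025).

\bibitem[HO]{ho} J. H. Hubbard, R. W. Oberste-Vorth, {\it H\'enon mappings in the complex
domain II: projective and inductive limits of polynomials}, in Real and complex dynamical
systems (Hiller{\o}d, 1993), Kluwer, 1995, 89--132.

\bibitem[Si]{sib} N. Sibony, {\it Dynamique des applications rationnelles de
$\mathbb{P}^k$}, in Dynamique et g\'eom\'etrie complexes, Panor. Synth\`eses 8, Soc.
Math. France, 1999, 97--185.

\bibitem[V]{vig} G. Vigny, {\it Dynamics semi-conjugated to a subshift for some
polynomial mappings in $\cd$}, Publ. Mat. 51 (2007), 201--222.

\end{thebibliography}

\end{document}
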